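\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Boltzmann's equation and hierarchy: a short proof]
{A short proof of local well-posedness for Boltzmann's equation and the Boltzmann hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Chen, Denlinger and Pavlovi\'c on local well-posedness of the cutoff Boltzmann equation and the Boltzmann hierarchy in weighted spaces $L^2_vH^\alpha_x(\R^d)$, with $d\ge2$ and $\alpha>\frac{d-1}{2}$. By freezing the two colliding velocities, we reduce their spacetime estimate to a trace inequality in $x$ and a weighted inequality in $v$. For the hierarchy, the product rule takes the place of the Klainerman--Machedon board game. The same argument applies to the hard sphere hierarchy, which they left open.
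\end{abstract}

\maketitle

\section{Introduction}

The Boltzmann equation governs the phase space density $f(t,x,v)$ of a rarefied gas whose particles move freely between binary collisions. We study its Cauchy problem for $x,v\in\R^d$, $d\ge2$:
\begin{equation}\label{eq:BE}
(\partial_t+v\cdot\nabla_x)f=Q(f\otimes f),\qquad f(0)=f_0 .
\end{equation}
Here the collision operator is viewed as a linear map from two-particle functions to one-particle functions,
\begin{equation}\label{eq:Q}
QF(x,v)=\int_{\Sph}\int_{\R^d}\bb(w-v,\omega)\bigl[F(x,v^*,x,w^*)-F(x,v,x,w)\bigr]\,dw\,d\omega .
\end{equation}
Given $\omega$, write $v^\parallel=(\omega\cdot v)\omega$ and $v^\perp=v-v^\parallel$. A collision exchanges the parallel components of the two velocities:
\begin{equation}\label{eq:coll}
v^*=v^\perp+w^\parallel,\qquad w^*=w^\perp+v^\parallel .
\end{equation}

Global solutions of \eqref{eq:BE} exist in the renormalized sense \cite{DPL} and near equilibrium \cite{Uk}. Our subject is the local theory for large data of low regularity. Chen, Denlinger and Pavlovi\'c \cite{CDP} proved local well-posedness in weighted versions of $L^2_vH^\alpha_x$ for $\alpha>\frac{d-1}{2}$, when $\bb$ grows at most like $|w-v|^A$ with $0\le A\le1$. They convert \eqref{eq:BE} into a Schr\"odinger equation by the inverse Wigner transform and prove a spacetime estimate modelled on that of Klainerman and Machedon \cite{KM}. Soft potentials were later treated in dimensions two and three with Strichartz estimates, Littlewood--Paley theory and $X^{s,b}$ spaces \cite{CSZ}. In dimension three, uniform continuity of the solution map fails for $\alpha<1$, both for a constant kernel and for hard spheres \cite{CH,CSZ,CGSZ}.

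The Boltzmann hierarchy is the infinite linear system that generalizes \eqref{eq:BE} to correlated particles. Lanford \cite{La} solved it locally in weighted $L^\infty$ spaces; see \cite{AMPT} for global solutions in such spaces and \cite{Mi} for Sobolev estimates near equilibrium. In \cite{CDP} the hierarchy is solved in tensor powers of the spaces above when $A<\frac12$. That proof follows \cite{CP} and uses the board game of \cite{KM}, a reformulation of the combinatorics of Erd\H{o}s, Schlein and Yau \cite{ESY}. For larger $A$ the velocity weight depends on time, which interferes with the reordering of collision times, and the hard sphere case is posed as an open question in \cite[Section 2.5]{CDP}.

We reprove both theorems of \cite{CDP} and extend the second to all $A\in[0,1]$. The proof rests on two observations. First, for fixed velocities $v\ne w$, restricting a freely transported two-particle function to the diagonal amounts to taking a trace of codimension $d-1$. This costs $\frac{d-1}{2}$ derivatives and produces a factor $|v-w|^{-1/2}$. Minkowski's inequality then leaves a problem in the velocities alone, for the gain term as well as for the loss term. Second, by the product rule, each Duhamel iterate of the hierarchy is a sum of tensor products of iterates for a single particle, and these are bounded by Catalan numbers. No collision times are reordered, so a time-dependent weight does no harm.

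Thus the spacetime Fourier analysis of the collision operator, the dyadic decompositions in angle and in time, the auxiliary unknown in the fixed point argument, and the board game of \cite{CDP} all become unnecessary. The estimates use only Plancherel's theorem and the inequalities of Cauchy--Schwarz and Minkowski.

Several ingredients have earlier sources. The function spaces, the decreasing weight and the hyperplane integral in Lemma~\ref{lem:trace} come from \cite{CDP}, and the last of these goes back to \cite{KM}. The possibility of working directly with the transport operator is anticipated in \cite{CDP2}. The closest precedent for the first observation is the work of Niesdroy \cite{Ni} on small hard sphere data in $L^1$-based spaces. She also fixes the two velocities, uses transversality, and superposes free solutions in a space like that of Section~\ref{sec:BE}; see also \cite{HLPZ}. Integrating the gain term separately along $\omega$ and $\omega^\perp$ is Carleman's device \cite{Ca}, which appears in similar computations in \cite{CDP,JSWZZ}. The product rule for the hierarchy is classical in the spatially homogeneous theory of Kac and McKean \cite{Ka,Mc}. Expansions over binary trees go back to Wild \cite{Wi}, and were combined with the board game and a de Finetti theorem in \cite{CHPS}. No result from these papers is used in the proofs.

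\subsection*{Organization of the paper}
Section~\ref{sec:main} contains the trace inequality and the statements of the two theorems. The spacetime estimate is proved in Section~\ref{sec:key}. It is applied to the equation in Section~\ref{sec:BE} and to the hierarchy in Section~\ref{sec:BH}. Appendix~\ref{app} translates the results into the Wigner variables of \cite{CDP}.

\section{Main Results}\label{sec:main}

\subsection{Notation and preliminaries}
The kernel $\bb$ is any measurable function with
\[
|\bb(u,\omega)|\le b_0\,(1+|u|^A).
\]
For each $\omega$, the map \eqref{eq:coll} is an orthogonal involution of $\R^{2d}$ that preserves $|v-w|$. Let $\jb{v}=(1+|v|^2)^{1/2}$, and let $H^{\alpha,\beta,\sigma,\kappa}$ be the Hilbert space with norm
\[
\bigl\|\jb{2v}^\beta e^{\kappa\jb{2v}^{1/\sigma}}(1-\Delta_x)^{\alpha/2}f\bigr\|_{L^2_{x,v}} .
\]
We assume throughout that
\begin{equation}\label{eq:hyp}
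\begin{gathered}
0\le A\le1,\qquad \alpha>\tfrac{d-1}{2},\qquad \beta>\tfrac d2+A,\qquad \max(0,2A-1)<\tfrac1\sigma\le2,\\
\text{and either}\quad \kappa>0,\ \lambda>0,\qquad\text{or}\quad A\le\tfrac12,\ \kappa\ge0,\ \lambda=0 .
\end{gathered}
\end{equation}
We put
\[
a=\max\bigl(0,A-\tfrac12\bigr),\qquad r=2a\sigma\in[0,1).
\]

All time intervals $[0,T]$ are assumed to satisfy $\lambda T\le\kappa$. For $t\in[0,T]$ let
\[
H_t=H^{\alpha,\beta,\sigma,\kappa-\lambda t}.
\]
Functions of $k$ particles are measured in the Hilbert tensor power $H_t^{\otimes k}$. We write $\|\cdot\|_t$ for the norm of this space, and also for that of $H_t^{\otimes k}\otimes K$ when $K$ is an auxiliary separable Hilbert space. These norms are nonincreasing in $t$. An operator acting on some tensor factors is extended by the identity on the others. Constants implied by $\lesssim$ depend only on $d$, $b_0$ and the exponents involved.

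\subsection{Warm-up: Free transport}
Let $S(t)f(x,v)=f(x-tv,v)$, acting on every particle. This is a unitary group on each $H_s^{\otimes k}$. The only property of free transport that we need beyond this is the following.

\begin{lemma}\label{lem:trace}
Let $\Phi(x,y)$ belong to $H^\alpha(\R^d)\otimes H^\alpha(\R^d)$, with norm $\|\Phi\|$. Then, for $v\ne w$,
\begin{align}
\|\Phi(x,x)\|_{L^2_x}&\lesssim\|\Phi\|,\label{eq:trace0}\\
\|\Phi(x-tv,x-tw)\|_{L^2_t(\R;H^\alpha_x)}&\lesssim|v-w|^{-1/2}\,\|\Phi\|.\label{eq:trace}
\end{align}
\end{lemma}

\begin{proof}
The Fourier transform of $x\mapsto\Phi(x-tv,x-tw)$ at frequency $\zeta$ is
\begin{equation}\label{eq:FT}
(2\pi)^{-d}e^{-itv\cdot\zeta}\int_{\R^d}e^{it(v-w)\cdot\eta}\,\hat\Phi(\zeta-\eta,\eta)\,d\eta .
\end{equation}
Put $\rho=\jb{\zeta-\eta}^{2\alpha}\jb{\eta}^{2\alpha}$. Since $4\alpha>2(d-1)\ge d$, we have $\int\rho^{-1}d\eta\le\int\jb{\eta}^{-4\alpha}d\eta<\infty$. By Cauchy--Schwarz in $\eta$, the integral \eqref{eq:FT} converges absolutely for almost every $\zeta$, and \eqref{eq:trace0} holds.

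Now slice $\R^d$ into the hyperplanes $P_s=\{\eta:(v-w)\cdot\eta=|v-w|s\}$, $s\in\R$. Since $2\alpha>d-1$,
\[
\int_{P_s}\frac{\jb{\zeta}^{2\alpha}}{\rho}\lesssim\int_{P_s}\bigl(\jb{\eta}^{-2\alpha}+\jb{\zeta-\eta}^{-2\alpha}\bigr)\lesssim1 .
\]
Apply Plancherel's theorem in $t$ and then Cauchy--Schwarz on $P_s$. The square of the left side of \eqref{eq:trace} is a constant times
\[
\frac1{|v-w|}\iint\jb{\zeta}^{2\alpha}\Bigl|\int_{P_s}\hat\Phi(\zeta-\eta,\eta)\Bigr|^2ds\,d\zeta
\lesssim\frac1{|v-w|}\iint\rho\,|\hat\Phi(\zeta-\eta,\eta)|^2\,d\eta\,d\zeta ,
\]
and the last integral is a constant times $\|\Phi\|^2$.
\end{proof}

\subsection{The main result for the Boltzmann equation}
Proposition~\ref{prop:key} will show that $Q$ is bounded from $H_t^{\otimes2}$ to $L^2_{x,v}$, so the collision term is well defined. It also provides the constant $C_0=C_0(d,A,b_0,\alpha,\beta,\sigma,\lambda)$ used below. We set
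\[
\eps=C_0\,T^{(1-r)/2}.
\]
A solution of \eqref{eq:BE} means a solution of the Duhamel equation
\[
f(t)=S(t)f_0+\int_0^tS(t-\tau)\,Q(f\otimes f)(\tau)\,d\tau .
\]

\begin{theorem}\label{thm:BE}
Assume \eqref{eq:hyp}. Let $M>0$, and let $T$ be so small that $16\eps M\le1$. For every $f_0\in H_0$ with $\|f_0\|_0\le M$, equation \eqref{eq:BE} has exactly one solution on $[0,T]$ for which
\[
\sup_{t\in[0,T]}\|f(t)\|_t<\infty,\qquad\int_0^T\|Q(f\otimes f)(t)\|_t\,dt<\infty .
\]
This solution satisfies
\begin{equation}\label{eq:BEest}
\begin{aligned}
T^{(1-r)/2}\sup_{t\in[0,T]}\|f(t)\|_t+\int_0^T&\|Q(f\otimes f)(t)\|_t\,dt\\
&\le(2+8C_0M)\,T^{(1-r)/2}\|f_0\|_0 .
\end{aligned}
\end{equation}
\end{theorem}

\subsection{The main result for the Boltzmann hierarchy}
The unknown of the hierarchy is a sequence $\Gamma=(f^{(k)})_{k\ge1}$. As in \cite{CDP}, each $f^{(k)}$ is a symmetric function of $k$ particles $(x_i,v_i)$. The equations, again understood in Duhamel form, are
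\begin{equation}\label{eq:BH}
\Bigl(\partial_t+\sum_{i=1}^kv_i\cdot\nabla_{x_i}\Bigr)f^{(k)}=C_{k+1}f^{(k+1)},\qquad C_{k+1}=\sum_{i=1}^kC_{i,k+1}.
\end{equation}
Here $C_{i,k+1}$ applies $Q$ to particles $i$ and $k+1$ and places the output in position $i$. For $\xi>0$ we write
\[
\|\Gamma\|_{t,\xi}=\sum_{k\ge1}\xi^k\|f^{(k)}\|_t,\qquad C\Gamma=(C_{k+1}f^{(k+1)})_{k\ge1}.
\]

\begin{theorem}\label{thm:BH}
Assume \eqref{eq:hyp}. Let $\xi_1>0$ and $\xi_2=\xi_1/8$, and let $T$ be so small that $16\eps\le\xi_2$. For every symmetric $\Gamma_0=(f_0^{(k)})_{k\ge1}$ with $\|\Gamma_0\|_{0,\xi_1}<\infty$, the hierarchy \eqref{eq:BH} has exactly one solution on $[0,T]$ with $\Gamma(0)=\Gamma_0$ for which
\[
\sup_{t\in[0,T]}\|\Gamma(t)\|_{t,\xi_2}+\int_0^T\|C\Gamma(t)\|_{t,\xi_2}\,dt
\]
is finite. This quantity is at most $2\|\Gamma_0\|_{0,\xi_1}$.
\end{theorem}

\begin{remark}
Theorems 2.2 and 2.3 of \cite{CDP} assume $\beta>d$, which implies $\beta>\frac d2+A$. By Appendix~\ref{app}, the first is contained in Theorem~\ref{thm:BE}, and the second is contained in the case $A<\frac12$, $\lambda=0$ of Theorem~\ref{thm:BH}. To our knowledge, Theorem~\ref{thm:BH} is new for $\frac12\le A\le1$. For bounded kernels, a separate refinement to $\beta>\frac{d-1}2$ is announced in remarks of \cite{CDP}; see also \cite{CDP2}. We do not reprove that refinement.
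\end{remark}

\section{The key proposition}\label{sec:key}

\begin{proposition}\label{prop:key}
Assume \eqref{eq:hyp}, and let $0\le s\le T$.
\begin{enumerate}
\item[(i)] The operator $Q$ is bounded from $H_s^{\otimes2}$ to $L^2_{x,v}$.
\item[(ii)] There is $C_0=C_0(d,A,b_0,\alpha,\beta,\sigma,\lambda)$ such that, for every $K$ and every $F\in H_s^{\otimes2}\otimes K$,
\[
\int_s^T\|QS(t)F\|_t\,dt\le C_0\,T^{(1-r)/2}\,\|F\|_s .
\]
\end{enumerate}
\end{proposition}

Both parts follow from Lemma~\ref{lem:trace} and one inequality in the velocity variables. For a measurable function $G\ge0$ on $\R^{2d}$, let
\[
\cM G(v)=\int_{\Sph}\int_{\R^d}\bigl(1+|v-w|^{-1/2}\bigr)\bigl[G(v,w)+G(v^*,w^*)\bigr]\,dw\,d\omega .
\]

\begin{lemma}\label{lem:vel}
If $p>\frac d2$, then $\|\jb{v}^p\cM G\|_{L^2_v}\lesssim\|\jb{v}^p\jb{w}^pG\|_{L^2_{v,w}}$.
\end{lemma}

\begin{proof}
Apply Cauchy--Schwarz in $(w,\omega)$ to each of the two terms. Since \eqref{eq:coll} preserves $dv\,dw$, it suffices to bound the following integrals uniformly in $v$:
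\[
I^-=\int\frac{1+|v-w|^{-1}}{\jb{w}^{2p}}\,dw,\qquad
I^+=\iint\bigl(1+|v-w|^{-1}\bigr)\frac{\jb{v}^{2p}}{\jb{v^*}^{2p}\jb{w^*}^{2p}}\,dw\,d\omega .
\]

\emph{Loss term.} The integral $I^-$ is bounded because $2p>d\ge2$.

\emph{Gain term.} Conservation of energy gives $\jb{v}\le\jb{v^*}\jb{w^*}$, so the region $|v-w|\le1$ contributes $O(1)$ to $I^+$. Outside this region we may discard the factor $1+|v-w|^{-1}$. By \eqref{eq:coll},
\[
\jb{v^*}^2=\jb{v^\perp}^2+|w^\parallel|^2,\qquad\jb{w^*}^2=\jb{v^\parallel}^2+|w^\perp|^2 .
\]
For fixed $\omega$, the integral in $w$ therefore factors into integrals over $w^\parallel$ and $w^\perp$. Scaling each of them gives
\begin{align*}
\int_{\R^d}\frac{\jb{v}^{2p}\,dw}{\jb{v^*}^{2p}\jb{w^*}^{2p}}
&=c\,\jb{v}^{2p}\jb{v^\perp}^{1-2p}\jb{v^\parallel}^{d-1-2p}\\
&\lesssim\jb{v}\jb{v^\parallel}^{d-1-2p}+\jb{v}^{d-1}\jb{v^\perp}^{1-2p},
\end{align*}
because one of $\jb{v^\perp}$, $\jb{v^\parallel}$ is at least $\jb{v}/\sqrt2$.

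It remains to integrate in $\omega$, and we may assume $R=|v|\ge1$. If $\theta\in[0,\frac\pi2]$ is the angle between $v$ and the line $\R\omega$, then $|v^\parallel|=R\cos\theta$, $|v^\perp|=R\sin\theta$, and $d\omega$ becomes a constant times $\sin^{d-2}\theta\,d\theta$. Replace $\theta$ by $\frac\pi2-\theta$ in the first term. The integral over $\omega$ is then at most a constant times
\[
R\int_0^\infty\jb{R\theta}^{d-1-2p}\,d\theta+R^{d-1}\int_0^\infty\jb{R\theta}^{1-2p}\,\theta^{d-2}\,d\theta .
\]
Both terms are independent of $R$, and they are finite since $2p>d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
First take $F\in H_s^{\otimes2}$. Define
\[
E(v)=e^{(\kappa-\lambda s)\jb{2v}^{1/\sigma}},\qquad G(v,w)=E(v)E(w)\,\|F(\cdot,v,\cdot,w)\|_{H^\alpha\otimes H^\alpha},
\]
so that $\|\jb{v}^\beta\jb{w}^\beta G\|_{L^2}\le\|F\|_s$. The function $y\mapsto y^{1/(2\sigma)}$ is subadditive, and $\jb{2v}^2\le\jb{2v^*}^2+\jb{2w^*}^2$. Hence
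\[
1\le E(v)\le\min\bigl(E(v)E(w),\,E(v^*)E(w^*)\bigr).
\]
The kernel satisfies
\[
|\bb(w-v,\omega)|\lesssim\jb{v}^A\jb{w}^A,\qquad
\frac{|\bb(w-v,\omega)|}{|v-w|^{1/2}}\lesssim\bigl(1+|v-w|^{-1/2}\bigr)\jb{v}^a\jb{w}^a .
\]
Since $|v-w|=|v^*-w^*|$, the same bounds hold with $(v^*,w^*)$ on the right.

Fix $v$ and apply Minkowski's inequality to the integral \eqref{eq:Q}. Lemma~\ref{lem:trace}, used with the velocities $(v,w)$ in the loss term and $(v^*,w^*)$ in the gain term, gives
\begin{align*}
\|QF(\cdot,v)\|_{L^2_x}&\lesssim\cM G_A(v),\\
E(v)\,\|QS(t)F(\cdot,v)\|_{L^2_t(\R;H^\alpha_x)}&\lesssim\cM G_a(v),
\end{align*}
where $G_q=\jb{v}^q\jb{w}^qG$. The first line and Lemma~\ref{lem:vel} with $p=\beta-A$ prove (i). They also show that, on the Fourier side in $x$, the integrals defining $QF$ converge absolutely almost everywhere. The second line and Lemma~\ref{lem:vel} with $p=\beta-a$ give
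\begin{equation}\label{eq:L2}
\int_\R\|QS(t)F\|_Y^2\,dt\lesssim\|F\|_s^2,\qquad Y=H^{\alpha,\beta-a,\sigma,\kappa-\lambda s}.
\end{equation}
Summing over an orthonormal basis of $K$ extends \eqref{eq:L2} to $F\in H_s^{\otimes2}\otimes K$, with $Y\otimes K$ in place of $Y$.

The decrease of the exponential weight pays for the $a$ missing moments. Indeed, $e^{-y}\le y^{-r/2}$ for $y>0$, and $r/(2\sigma)=a$. So for $t>s$,
\[
e^{-\lambda(t-s)\jb{2v}^{1/\sigma}}\le(\lambda(t-s))^{-r/2}\jb{2v}^{-a},
\]
and therefore $\|h\|_t\le(\lambda(t-s))^{-r/2}\|h\|_{Y\otimes K}$. When $a=r=0$ the prefactor is read as $1$, and $\lambda=0$ is allowed. Part (ii) now follows from \eqref{eq:L2} by Cauchy--Schwarz in $t$, since $\int_s^T(t-s)^{-r}dt\le T^{1-r}/(1-r)$.
\end{proof}

\section{Proof of Theorem \ref{thm:BE}}\label{sec:BE}

We remove the free flow by setting $\cQ(t)=S(-t)QS(t)$. Let $\cQ_i(t)$ denote this operator acting on the adjacent particles $i$ and $i+1$. Consider a path $g(t)=g(s)+\int_s^t\dot g(\tau)\,d\tau$ of functions of at least $i+1$ particles, with values in any $K$. We claim that
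\begin{equation}\label{eq:transfer}
\int_s^T\|\cQ_i(t)g(t)\|_t\,dt\le\eps\Bigl(\|g(s)\|_s+\int_s^T\|\dot g(\tau)\|_\tau\,d\tau\Bigr).
\end{equation}
If the right side is finite, Proposition~\ref{prop:key}(i) allows us to write
\[
\cQ_i(t)g(t)=\cQ_i(t)g(s)+\int_s^t\cQ_i(t)\dot g(\tau)\,d\tau .
\]
Now use Minkowski's inequality and Fubini's theorem, and apply Proposition~\ref{prop:key}(ii) with starting times $s$ and $\tau$. The particles other than $i$ and $i+1$ are included in $K$ with their norm at the starting time, which dominates their norm at time $t$. This proves \eqref{eq:transfer}.

Let $X_k$ be the Banach space of $k$-particle paths $g(t)=g(0)+\int_0^t\dot g$ on $[0,T]$ with finite norm
\[
\|g\|_X=\|g(0)\|_0+\int_0^T\|\dot g(t)\|_t\,dt .
\]
Since the norms $\|\cdot\|_t$ are nonincreasing, $\|g(t)\|_t\le\|g\|_X$. Define
\[
(J_ig)(t)=\int_0^t\cQ_i(\tau)g(\tau)\,d\tau .
\]
By \eqref{eq:transfer} and the product rule, respectively,
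\begin{equation}\label{eq:J}
\|J_ig\|_X\le\eps\|g\|_X,\qquad\|g\otimes h\|_X\le2\|g\|_X\|h\|_X .
\end{equation}

A function $f$ is a solution in the class of Theorem~\ref{thm:BE} if and only if $g(t)=S(-t)f(t)$ belongs to $X_1$ and is a fixed point of
\[
\Psi(g)=f_0+J_1(g\otimes g).
\]
In that case $\|g(t)\|_t=\|f(t)\|_t$ and $\|\dot g(t)\|_t=\|Q(f\otimes f)(t)\|_t$. By \eqref{eq:J},
\begin{align*}
\|\Psi(g)\|_X&\le\|f_0\|_0+2\eps\|g\|_X^2,\\
\|\Psi(g)-\Psi(h)\|_X&\le2\eps\bigl(\|g\|_X+\|h\|_X\bigr)\|g-h\|_X .
\end{align*}
Since $16\eps M\le1$, the map $\Psi$ is a contraction of the ball $\|g\|_X\le2M$. Its fixed point satisfies $\|g\|_X\le\|f_0\|_0+\frac14\|g\|_X$. Hence $\|g\|_X\le2\|f_0\|_0$ and
\[
\int_0^T\|\dot g(t)\|_t\,dt\le2\eps\|g\|_X^2\le8\eps M\|f_0\|_0 ,
\]
which proves \eqref{eq:BEest}.

Finally, let $g\in X_1$ be any fixed point, and put $N(t)=\|f_0\|_0+\int_0^t\|\dot g(\tau)\|_\tau\,d\tau$. This function is continuous and $N(0)\le M$. The bounds \eqref{eq:J} on the interval $[0,t]$ give $N(t)\le M+2\eps N(t)^2$, which excludes the value $N(t)=2M$. Thus $g$ lies in the ball, and uniqueness follows.\qed

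\section{Proof of Theorem \ref{thm:BH}}\label{sec:BH}

Let $\cQ^{(k)}=\sum_{i=1}^k\cQ_i$, and let $J=\sum_{i=1}^kJ_i$ as a map from $X_{k+1}$ to $X_k$. On a symmetric function, it makes no difference whether the collision partner of particle $i$ is listed in position $i+1$ or $k+1$. So $\cQ^{(k)}(t)=S(-t)C_{k+1}S(t)$ on symmetric functions, and $J$ preserves symmetry. In terms of $g^{(k)}(t)=S(-t)f^{(k)}(t)$, the hierarchy reads
\begin{equation}\label{eq:BHg}
g^{(k)}=f_0^{(k)}+Jg^{(k+1)},\qquad k\ge1 .
\end{equation}
Its solutions in the class of Theorem~\ref{thm:BH} are exactly the symmetric solutions with $\sum_k\xi_2^k\|g^{(k)}\|_X<\infty$.

Iterating \eqref{eq:J} would bound $J^n$ only by $k(k+1)\cdots(k+n-1)\eps^n$. The next lemma removes the factorial growth.

\begin{lemma}\label{lem:iter}
For all $k\ge1$, $n\ge0$ and $g\in X_{k+n}$,
\[
\|J^ng\|_X\le4^k(16\eps)^n\|g\|_X .
\]
\end{lemma}

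\begin{proof}
\emph{Step 1: Truncation.} Let $\Pi_N$ be the sharp cutoff to $|v|\le N$ and to spatial frequencies $|\zeta|\le N$. It commutes with $S(t)$ and is a contraction for all our norms. Replace $Q$ by $\Pi_NQ(\Pi_N\otimes\Pi_N)$. Then \eqref{eq:transfer} holds with the same $\eps$. By dominated convergence the cutoffs tend strongly to the identity on each $X_k$, so the truncated operators $J^n$ converge strongly to the original ones. It therefore suffices to treat the truncated operator. For it, Proposition~\ref{prop:key}(i) shows that $\cQ(t):H_T^{\otimes2}\to H_0$ is bounded and norm continuous in $t$. This justifies the computations below.

\emph{Step 2: The product rule.} Fix $s\in[0,T]$. For $t\ge s$ define the Duhamel iterates $D^k_n(t,s):H_s^{\otimes(k+n)}\to H_s^{\otimes k}$ by
\[
D^k_0=I,\qquad D^k_n(t,s)=\int_s^t\cQ^{(k)}(\tau)\,D^{k+1}_{n-1}(\tau,s)\,d\tau ,
\]
and put $U_n=D^1_n$. We claim that
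\begin{equation}\label{eq:Leibniz}
D^k_n=\sum_{n_1+\dots+n_k=n}U_{n_1}\otimes\dots\otimes U_{n_k},
\end{equation}
where the factors act on consecutive blocks of $n_1+1,\dots,n_k+1$ particles.

This is clear for $n=0$. Suppose that it holds for all $k$ at every order less than $n$. Then $\dot U_0=0$ and
\begin{equation}\label{eq:U}
\dot U_m=\cQ\,D^2_{m-1}=\cQ\sum_{j+l=m-1}U_j\otimes U_l,\qquad1\le m\le n .
\end{equation}
By the product rule, the $t$-derivative of the right side of \eqref{eq:Leibniz} is
\[
\sum_{i=1}^k\cQ_i\sum_{m_1+\dots+m_{k+1}=n-1}U_{m_1}\otimes\dots\otimes U_{m_{k+1}}=\cQ^{(k)}D^{k+1}_{n-1}=\dot D^k_n .
\]
Both sides of \eqref{eq:Leibniz} vanish at $t=s$, so the claim follows.

\emph{Step 3: Bounds for the iterates.} Let $V(t):H_s^{\otimes m}\to H_s^{\otimes k}$ be a $C^1$ family of bounded operators. Denote by $[V]$ the least constant such that
\[
\|V(s)F\|_s+\int_s^T\|\dot V(t)F\|_t\,dt\le[V]\,\|F\|_s
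\]
for every $K$ and every $F\in H_s^{\otimes m}\otimes K$. Then $[\,\cdot\,]$ is subadditive, and $\|V(t)F\|_t\le[V]\|F\|_s$ for each $t$. Moreover,
\begin{equation}\label{eq:tensor}
[V\otimes W]\le2[V][W].
\end{equation}
To see this, first use the pointwise bound for $W(t)$, including the output particles of $V$ in $K$. Then use the definition of $[V]$, including the input particles of $W$ in $K$. The result is
\[
\|(V\otimes W)(s)F\|_s+\int_s^T\|(\dot V\otimes W)(t)F\|_t\,dt\le[V][W]\,\|F\|_s .
\]
Exchanging the roles of $V$ and $W$ bounds the integral of $V\otimes\dot W$ by the same quantity, and \eqref{eq:tensor} follows.

Now \eqref{eq:U}, \eqref{eq:transfer} and \eqref{eq:tensor} give
\[
[U_0]=1,\qquad[U_n]\le2\eps\sum_{j+l=n-1}[U_j][U_l].
\]
Comparison with the recursion for the Catalan numbers yields
\[
[U_n]\le\frac{(2\eps)^n}{n+1}\binom{2n}{n}\le(8\eps)^n .
\]
The sum \eqref{eq:Leibniz} has $\binom{n+k-1}{k-1}\le2^{n+k-1}$ terms. Hence, uniformly in $s$,
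\begin{equation}\label{eq:D}
[D^k_n]\le2^{n+k-1}\,2^{k-1}(8\eps)^n\le4^k(16\eps)^n .
\end{equation}

\emph{Step 4: Superposition.} Fubini's theorem and induction on $n$ give
\[
(J^ng)(t)=D^k_n(t,0)\,g(0)+\int_0^tD^k_n(t,s)\,\dot g(s)\,ds .
\]
The lemma is trivial for $n=0$. For $n\ge1$ we have $D^k_n(s,s)=0$. Differentiating in $t$ and applying \eqref{eq:D}, we obtain
\[
\|J^ng\|_X\le4^k(16\eps)^n\Bigl(\|g(0)\|_0+\int_0^T\|\dot g(s)\|_s\,ds\Bigr).\qedhere
\]
\end{proof}

We now prove the theorem. Regard the initial data as constant paths, and set
\[
g^{(k)}=\sum_{n\ge0}J^nf_0^{(k+n)} .
\]
Since $16\eps\le\xi_1$, Lemma~\ref{lem:iter} shows that the series converges in $X_k$, with
\[
\|g^{(k)}\|_X\le4^k\sum_{n\ge0}\xi_1^n\|f_0^{(k+n)}\|_0\le(4/\xi_1)^k\,\|\Gamma_0\|_{0,\xi_1}.
\]
The functions $g^{(k)}$ are symmetric, and they solve \eqref{eq:BHg} because $J$ is bounded. As $\xi_2=\xi_1/8$, we get $\sum_{k\ge1}\xi_2^k\|g^{(k)}\|_X\le\|\Gamma_0\|_{0,\xi_1}$. This sum bounds each of the two terms in the estimate of the theorem.

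For uniqueness, let $(h^{(k)})_{k\ge1}$ be the difference of two solutions of \eqref{eq:BHg} in the stated class. Then $h^{(k)}=J^nh^{(k+n)}$ for every $n$. Since $16\eps\le\xi_2$, Lemma~\ref{lem:iter} gives
\[
\|h^{(k)}\|_X\le(4/\xi_2)^k\,\xi_2^{k+n}\|h^{(k+n)}\|_X .
\]
The right side tends to zero as $n\to\infty$, because $\sum_m\xi_2^m\|h^{(m)}\|_X$ converges. Hence $h^{(k)}=0$ for all $k$.\qed

\appendix
\section{The results in Wigner variables}\label{app}

The theorems of \cite{CDP} are phrased in terms of
\[
\gamma(x,x')=\int_{\R^d}f(X,v)\,e^{iv\cdot y}\,dv,\qquad X=\frac{x+x'}2,\quad y=x-x' .
\]
We check that this is only a change of notation. If $\hat f$ is the Fourier transform in $x$, then
\[
\hat\gamma(\eta,\eta')=(2\pi)^d\hat f(\zeta,v),\qquad\zeta=\eta+\eta',\quad2v=\eta-\eta' .
\]
The norm used in \cite{CDP} is the $L^2$ norm of $\jb{\eta+\eta'}^\alpha\jb{\eta-\eta'}^\beta e^{\kappa\jb{\eta-\eta'}^{1/\sigma}}\hat\gamma$, which equals $(2\pi)^{3d/2}$ times our norm of $f$. For $k$ particles the factor is $(2\pi)^{3dk/2}$, and it only rescales $\xi_1$ and $\xi_2$. Since $\frac12(|\eta|^2-|\eta'|^2)=v\cdot\zeta$, the propagator $e^{\frac i2t(\Delta_x-\Delta_{x'})}$ corresponds to $S(t)$.

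Write $\gamma[X,y]$ for $\gamma(x,x')$, and let $\hat\bb^\omega$ be the Fourier transform of $\bb(\cdot,\omega)$. After rescaling the integration variable by $2$, the nonlinearity $B=B^+-B^-$ of \cite{CDP} is
\[
B^\pm(\gamma_1,\gamma_2)[X,y]=\frac i{(2\pi)^d}\int_{\Sph}\int_{\R^d}\hat\bb^\omega(z)\,\gamma_1[X,y-q^\pm]\,\gamma_2[X,q^\pm]\,dz\,d\omega ,
\]
with $q^-=z$ and $q^+=y^\parallel+z^\perp-z^\parallel$. Take $f_1,f_2\in C_c^\infty$ and insert the definitions of $\gamma_1$ and $\gamma_2$. The product $f_1(X,v)f_2(X,w)$ then appears with the phase
\[
v\cdot y+(w-v)\cdot z\quad\text{in }B^-,\qquad\qquad v^*\cdot y+(w^*-v^*)\cdot z\quad\text{in }B^+ .
\]
Apply Fourier inversion in $z$, and use the substitution \eqref{eq:coll} in $B^+$. This gives
\[
B(\gamma_1,\gamma_2)[X,y]=i\int_{\R^d}Q(f_1\otimes f_2)(X,v)\,e^{iv\cdot y}\,dv .
\]
By Proposition~\ref{prop:key}(i) and density, the identity extends to our spaces. The same computation applies to each pair $(i,k+1)$ in the hierarchy. The Duhamel formulas of \cite{CDP} carry a factor $-i$ in front of $B$, so they are the transforms of ours. The two solution classes correspond as well.

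\begin{thebibliography}{99}

\bibitem{AMPT} I.~Ampatzoglou, J.~K.~Miller, N.~Pavlovi\'c and M.~Taskovi\'c, \emph{On the global in time existence and uniqueness of solutions to the Boltzmann hierarchy}, arXiv:2402.00765.

\bibitem{Ca} T.~Carleman, \emph{Probl\`emes math\'ematiques dans la th\'eorie cin\'etique des gaz}, Almqvist \& Wiksell, Uppsala, 1957.

\bibitem{CDP} T.~Chen, R.~Denlinger and N.~Pavlovi\'c, \emph{Local well-posedness for Boltzmann's equation and the Boltzmann hierarchy via Wigner transform}, Comm. Math. Phys. \textbf{368} (2019), 427--465. Our references are to the arXiv version of March 2017.

\bibitem{CDP2} T.~Chen, R.~Denlinger and N.~Pavlovi\'c, \emph{Moments and regularity for a Boltzmann equation via Wigner transform}, arXiv:1804.04019.

\bibitem{CHPS} T.~Chen, C.~Hainzl, N.~Pavlovi\'c and R.~Seiringer, \emph{Unconditional uniqueness for the cubic Gross--Pitaevskii hierarchy via quantum de Finetti}, arXiv:1307.3168.

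\bibitem{CP} T.~Chen and N.~Pavlovi\'c, \emph{On the Cauchy problem for focusing and defocusing Gross--Pitaevskii hierarchies}, Discrete Contin. Dyn. Syst. \textbf{27} (2010), 715--739.

\bibitem{CGSZ} X.~Chen, Y.~Guo, S.~Shen and Z.~Zhang, \emph{Sharp $H^s_x$ ill-posedness of the hard-sphere Boltzmann equation}, arXiv:2606.01331.

\bibitem{CH} X.~Chen and J.~Holmer, \emph{Well/ill-posedness bifurcation for the Boltzmann equation with constant collision kernel}, arXiv:2206.11931.

\bibitem{CSZ} X.~Chen, S.~Shen and Z.~Zhang, \emph{Well/ill-posedness of the Boltzmann equation with soft potential}, arXiv:2310.05042.

\bibitem{DPL} R.~J.~DiPerna and P.-L.~Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. \textbf{130} (1989), 321--366.

\bibitem{ESY} L.~Erd\H{o}s, B.~Schlein and H.-T.~Yau, \emph{Derivation of the cubic non-linear Schr\"odinger equation from quantum dynamics of many-body systems}, Invent. Math. \textbf{167} (2007), 515--614.

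\bibitem{HLPZ} X.~Hu, S.~Liu, H.~Peng and Y.~Zhou, \emph{Low-regularity global well-posedness for the Boltzmann equation near vacuum}, arXiv:2604.04526.

\bibitem{JSWZZ} N.~Jiang, F.~Shao, D.~Wei, Z.~Zhang and K.~Zhou, \emph{On blow-up for the cut-off Boltzmann equation with very hard potentials}, arXiv:2611.02970.

\bibitem{Ka} M.~Kac, \emph{Foundations of kinetic theory}, Proc. Third Berkeley Symp. Math. Statist. Probab., vol.~III, 1956, 171--197.

\bibitem{KM} S.~Klainerman and M.~Machedon, \emph{On the uniqueness of solutions to the Gross--Pitaevskii hierarchy}, Comm. Math. Phys. \textbf{279} (2008), 169--185.

\bibitem{La} O.~E.~Lanford, \emph{Time evolution of large classical systems}, Lecture Notes in Physics \textbf{38}, Springer, 1975, 1--111.

\bibitem{Mc} H.~P.~McKean, \emph{An exponential formula for solving Boltzmann's equation for a Maxwellian gas}, J. Combinatorial Theory \textbf{2} (1967), 358--382.

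\bibitem{Mi} J.~K.~Miller, \emph{On convergence to equilibrium for the Boltzmann hierarchy}, arXiv:2610.24089.

\bibitem{Ni} A.~Niesdroy, \emph{Global well-posedness of the Boltzmann equation via bilinear estimates}, arXiv:2607.10143.

\bibitem{Uk} S.~Ukai, \emph{On the existence of global solutions of mixed problem for non-linear Boltzmann equation}, Proc. Japan Acad. \textbf{50} (1974), 179--184.

\bibitem{Wi} E.~Wild, \emph{On Boltzmann's equation in the kinetic theory of gases}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 602--609.

\end{thebibliography}

\end{document}
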